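\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Nested Conservative Systems and the\\ Non-Ergodicity of Nos\'e--Hoover Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Nos\'e--Hoover chain is a standard deterministic method for sampling the Gibbs distribution. It was introduced because a single thermostat can fail to be ergodic. That failure has since been proved, while the question for two or more thermostats has been left to simulation. We show that \textit{no length of chain guarantees ergodicity}. Take any one-dimensional oscillator with an analytic, strictly convex, confining potential, and a chain of any length whose masses are large and polynomially separated. Outside a vanishing fraction of such masses, invariant tori confine most orbits forever to shells of arbitrarily small Gibbs measure. For two thermostats there are no exceptional masses. Ergodicity also fails for gases of hard spheres, with thresholds independent of the number of particles.

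The proof iterates a reduction from the study of competing teams. A thermostatted oscillator collapses to a planar conservative system, and this system is again an oscillator of the same class. Each further thermostat therefore faces the problem that the previous one failed to solve.
\end{abstract}

\section{Introduction}

Molecular dynamics computes thermal averages by following one trajectory for a long time. Nos\'e~\cite{Nose} and Hoover~\cite{Hoover} found a deterministic way to do this at fixed temperature. One adds a friction variable, the thermostat, which grows when the kinetic energy is above its target and falls when it is below. The resulting flow preserves the Gibbs measure, so time averages are correct if the flow is ergodic. Hoover's simulations indicated, however, that it is not ergodic even for the harmonic oscillator.

The usual remedy, due to Martyna, Klein and Tuckerman~\cite{MKT}, is to control the thermostat by a second thermostat, the second by a third, and so on. The evidence about these \textit{Nos\'e--Hoover chains} is numerical and mixed. For the harmonic oscillator with two thermostats, it points to ergodicity at moderate thermostat masses~\cite{MKT,HH}, although this has been questioned~\cite{PB}. It points against ergodicity at large masses~\cite{LLM07}.

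The rigorous results concern a single thermostat. Legoll, Luskin and Moeckel proved non-ergodicity for the harmonic oscillator at large mass~\cite{LLM07}, and extended their analysis to other integrable systems~\cite{LLM09}. Butler obtained invariant tori at high temperature~\cite{But16} and for multidimensional integrable systems~\cite{But22}. These arguments rely on a two-dimensional return map or on a Hamiltonian formulation, and a chain offers neither in any evident way. The two-thermostat chain is treated in~\cite{LLM07} only by experiment. To our knowledge, apart from obstructions caused by symmetry, it has remained open whether a chain of length two or more can fail to be ergodic, and whether a long enough chain always succeeds. We answer both questions.

{\bf Class of Systems:} We treat two kinds of physical system. The first is a particle on the line in an analytic confining potential with $V''>0$. This includes the harmonic oscillator, the test case for which chains were designed. The second is any billiard, such as a gas of hard spheres in a container. It may have any number of degrees of freedom and may be strongly chaotic.

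{\bf Dynamics:} Our starting point comes from evolutionary game theory. Piliouras and Schulman~\cite{PS} studied two teams of agents, each of which follows its own fixed vector field at a speed set by one scalar output of the other team. If each output is monotone along its team's orbit, the whole system collapses to a separable planar system with a constant of motion.

A physical system and its thermostat are such a pair, exactly for billiards and on average for oscillators. For one thermostat, the resulting planar system is known~\cite{HVR,LLM07,LLM09}. The new point is that \textit{the reduction can be repeated}. The planar system is itself an oscillator, and its momentum is the variable on which the next thermostat acts. The Brunn--Minkowski inequality shows that its potential is again convex, which gives the monotonicity needed at the next level. After $M$ rounds we obtain one explicit function $I$ on phase space, independent of the masses.

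\smallskip
{\bf Theorem 1:} For every such oscillator and every chain length $M$, the function $I$ is nearly constant \textit{for all time} when the masses are large and polynomially separated, for example of orders $Q,Q^2,\dots,Q^M$. A fraction of the masses, smaller than any power of $1/Q$, may have to be excluded. None is excluded if $M\le2$. In particular, the chain is not ergodic and samples the wrong energy distribution. (See Theorems~\ref{thm:main} and~\ref{thm:averages}.)
\smallskip

The case $M=1$ is essentially that of~\cite{LLM07,LLM09}. Our contribution is every $M\ge2$. The second result shows that chaos in the physical system does not remove the obstruction.

\smallskip
{\bf Theorem 2:} For every billiard and every $M\ge 2$, the chain is non-ergodic under a corresponding separation of the masses, with thresholds independent of the number $d$ of degrees of freedom. For $M=2$ it suffices that $Q_1\le c\,d\,Q_2$, where $c$ is an absolute constant. Thus any two fixed masses fail on every sufficiently large gas. (See Theorem~\ref{thm:gas}.)
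\smallskip

Separation of time scales is essential to our proofs. We do not decide the case of an oscillator with equal thermostat masses, which is the one most often simulated.

{\bf Structure of the paper:} Section~\ref{sec:prelim} defines the model. Section~\ref{sec:analysis} outlines the argument and then proves the confinement theorem. Section~\ref{sec:averages} derives the consequences for time averages and for hard spheres, and Section~\ref{sec:discussion} discusses what remains open. The appendices contain three deferred proofs and the classical facts that we use.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation:} We write $\T=\R/2\pi\mathbb Z$ and $\varphi_{>j}=(\varphi_{j+1},\varphi_{j+2},\dots)$. Integer vectors carry the $\ell^1$ norm, and other vectors the maximum norm. The letters $c,C$ denote positive constants that may change from line to line.

\paragraph{Oscillators and Chains:} A potential $V:\R\to\R$ is \textit{admissible} if it is real-analytic, $V''>0$ everywhere, and $V(q)\to\infty$ as $|q|\to\infty$. We normalize the temperature and the particle mass to $1$.

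Let $Q_1,\dots,Q_M$ be the thermostat masses and put $\varepsilon_j=Q_j^{-1/2}$. Let $u_0$ be the momentum of the particle, and let $u_j$ be the momentum of thermostat $j$ divided by $\sqrt{Q_j}$. The chain of~\cite{MKT} is
\begin{equation}\label{eq:chain}
\begin{aligned}
\dot q&=u_0,\qquad \dot u_0=-V'(q)-\varepsilon_1u_1u_0,\\
\dot u_j&=\varepsilon_j(u_{j-1}^2-1)-\varepsilon_{j+1}u_{j+1}u_j\qquad(1\le j\le M),
\end{aligned}
\end{equation}
where the last term is absent for $j=M$. Its vector field is $X_0+\sum_{j=1}^M\varepsilon_jX_j$, with
\[
X_0=u_0\partial_q-V'(q)\partial_{u_0},\qquad
X_j=-u_ju_{j-1}\partial_{u_{j-1}}+(u_{j-1}^2-1)\partial_{u_j}.
\]

\paragraph{Global Solutions, Gibbs Measure and Reversibility:} Put $\mathcal E=V(q)+\frac12\sum_{j=0}^Mu_j^2$. Then $\dot{\mathcal E}=-\sum_{j\ge1}\varepsilon_ju_j$, so solutions exist for all time. Each $X_j$ preserves the probability measure with density proportional to $e^{-\mathcal E}$. We call it the Gibbs measure, and ergodicity always refers to it.

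A vector field $X$ is \textit{reversible} under a linear involution $S$ if $X\circ S=-SX$. The chain is reversible under $(q,u)\mapsto(q,-u)$.

\paragraph{Separated Masses:} Let $0<\delta<1$ and let $L\ge M$ be an integer. A vector $e=(e_1,\dots,e_M)$ is \textit{$(\delta,L)$-separated} if, with $e_0=1$,
\[
0<e_j\le\delta e_{j-1}\quad(1\le j\le M),\qquad e_M\ge\delta^L.
\]
An example is $e_j=\delta^j$. We consider the couplings
\[
\varepsilon_j=\lambda_je_j,\qquad \lambda=(\lambda_1,\dots,\lambda_M)\in[1,2]^M,
\]
and set $\lambda_0=1$. We regard $\lambda$ as a list of extra coordinates with zero velocity. Neither the reversal nor any of our changes of variables alters them.

\paragraph{Analytic Estimates:} In Sections~\ref{sec:normal} and~\ref{sec:tori} and Appendix~\ref{app:avg}, a function on a compact set is called $O(\rho)$ if it is real-analytic and extends holomorphically to a complex neighborhood, where it is bounded by $C\rho$. The neighborhood and $C$ are independent of $\delta$ and $e$. By Cauchy's estimates, derivatives of an $O(\rho)$ function are $O(\rho)$ on a smaller neighborhood. We shrink these neighborhoods only a bounded number of times, and $\delta$ is always assumed small.

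\section{Analysis}\label{sec:analysis}

\subsection{Overview of the Proof}

In Section~\ref{sec:renorm} we average one thermostat over the motion of the oscillator. The outcome is a new oscillator, and we prove that its potential is admissible. Repeating the construction gives, in Section~\ref{sec:coords}, coordinates on almost all of phase space. They consist of $M+1$ angles and the function $I$.

In Section~\ref{sec:normal} we return to the true dynamics. The angles rotate at very different speeds, so they can be averaged one at a time, with no small divisors. Reversibility prevents the corrections at a fast level from creating a drift that would overwhelm the slower levels. As a result, a small deformation of $I$ is conserved up to any prescribed power of $\delta$.

In Section~\ref{sec:tori} we pass from long times to all times by a KAM argument. The frequencies are small and the domain of analyticity becomes thin. Both effects cost only fixed powers of $\delta$, which the previous step can absorb. The invariant tori have codimension one, so they trap every orbit that starts between two of them.

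\subsection{A Thermostatted Oscillator is Again an Oscillator}\label{sec:renorm}

Let $V$ be admissible and let $H(q,u)=u^2/2+V(q)$. We use the action--angle variables $(\varphi,J)$ recalled in Appendix~\ref{app:background}. The energy is $H=h(J)$, the frequency is $\omega(J)=h'(J)>0$, and the reflection $u\mapsto-u$ becomes $\varphi\mapsto-\varphi$. The mean of $u^2$ over an orbit is
\begin{equation}\label{eq:virial}
\frac{\omega}{2\pi}\oint u\,dq=J\omega(J).
\end{equation}

A thermostat $v$ acts by $\dot u=-vu$ and $\dot v=u^2-1$. In terms of $x=-\log J$ this gives
\begin{equation}\label{eq:unaveraged}
\dot x=v\,\frac{u^2}{J\omega(J)},\qquad \dot v=u^2-1.
\end{equation}
By~\eqref{eq:virial}, the average of~\eqref{eq:unaveraged} over $\varphi$ is
\begin{equation}\label{eq:averaged}
\dot x=v,\qquad \dot v=J\omega(J)-1=-\widehat V'(x),
\qquad\text{where }\ \widehat V(x)=h(e^{-x})+x.
\end{equation}
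This has the structure found in~\cite{PS}. The oscillator slides along a fixed curve at speed $v$, and the thermostat sees only the output $J\omega(J)$. The constant of motion is $v^2/2+\widehat V(x)$. The next lemma says that the output is strictly monotone along the curve.

\begin{lem}\label{lem:renorm}
If $V$ is admissible, so is $\widehat V$. Moreover, $\widehat V'<1$, the difference $\widehat V(x)-x$ is bounded as $x\to+\infty$, and $\widehat V(x)\ge ce^{|x|/2}$ for all sufficiently negative $x$.
\end{lem}

\begin{proof}
Since $H$ is convex, its sublevel sets $K_E=\{H\le E\}$ satisfy
\[
(1-\theta)K_E+\theta K_{E'}\subset K_{(1-\theta)E+\theta E'}\qquad(0\le\theta\le1).
\]
The area of $K_E$ is $2\pi J$. By the Brunn--Minkowski inequality, $\sqrt J$ is a concave increasing function of the energy. Its inverse $k(\rho)=h(\rho^2)$ is therefore convex, and $k'(\rho)=2\rho\,\omega(\rho^2)>0$ for $\rho>0$. With $\rho=e^{-x/2}$ we have
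\[
\widehat V(x)=k(\rho)+x,\qquad
\widehat V''(x)=\tfrac14\big(\rho^2k''(\rho)+\rho k'(\rho)\big)>0.
\]
As $x\to+\infty$, $k(\rho)$ tends to $\min V$. As $x\to-\infty$, convexity makes $k$ grow at least linearly in $\rho=e^{|x|/2}$. Finally, $\widehat V$ is analytic and $\widehat V'=1-J\omega(J)<1$.
\end{proof}

\subsection{Nested Action--Angle Coordinates}\label{sec:coords}

Set $V_0=V$ and $V_{j+1}=\widehat{V_j}$. By Lemma~\ref{lem:renorm}, all these potentials are admissible.

\begin{definition}
Put $q_0=q$. For $j=0,\dots,M$, let $(\varphi_j,J_j)$ be the action--angle variables of the point $(q_j,u_j)$ for the potential $V_j$, and put $q_{j+1}=-\log J_j$. Let $\cU\subset\R^{M+2}$ be the set on which all of $J_0,\dots,J_M$ are defined and positive. On $\cU$ define $I=q_{M+1}$.
\end{definition}

Each step replaces $(q_j,u_j)$, in the plane punctured at the equilibrium, by $(\varphi_j,q_{j+1})\in\T\times\R$. Hence $\cU$ is open and has full measure, and
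\[
(\varphi_0,\dots,\varphi_M,I):\ \cU\longrightarrow\T^{M+1}\times\R
\]
is an analytic diffeomorphism. It does not depend on the masses, and it turns the reversal into $(\varphi,I)\mapsto(-\varphi,I)$.

Let $\omega_j$ be the frequency of the oscillator $V_j$ at action $J_j$. It is a positive function of $q_{j+1}$, and hence of $(\varphi_{>j},I)$. Let $\nu_j(I)>0$ be its mean over $\T^{M+1}$.

\begin{lem}\label{lem:indep}
If $M\le2$, the analytic functions $\nu_0,\dots,\nu_M$ are linearly independent.
\end{lem}

The proof is in Appendix~\ref{app:indep}. We use this lemma only to remove the exceptional masses for $M\le2$.

\subsection{Averaging One Angle at a Time}\label{sec:normal}

We need the following form of the classical single-phase averaging procedure~\cite{AKN}. Here $z$ ranges over a compact subset of a product of circles and lines. This set is invariant under a map $R$ that changes the signs of some coordinates.

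\begin{lem}\label{lem:avg}
Let $N\ge1$ and $0<\mu\le\delta$. Consider a system
\[
\dot\varphi=a(z)+\mu f(\varphi,z),\qquad \dot z=Z(z)+\mu g(\varphi,z),\qquad\varphi\in\T,
\]
where $a,1/a,f,g=O(1)$ and $Z=O(\delta)$. Suppose that it is reversible under $S(\varphi,z)=(-\varphi,Rz)$ and that $a\circ R=a$. Then a change of variables $\id+O(\mu)$, commuting with $S$, transforms it into a reversible system
\[
\dot\varphi=a(z)+\mu f_*(z),\qquad \dot z=Z(z)+\mu g_*(z)
\]
plus a remainder $O(\delta^N)$. Here $f_*=O(1)$ and $g_*=\bar g+O(\delta)$, where $\bar g$ is the mean of $g$ over $\varphi$. Coordinates with zero velocity are not changed.
\end{lem}

The proof is in Appendix~\ref{app:avg}. The important feature is that the error in the averaged field is $O(\mu\delta)$, even when $Z$ is much larger than $\mu$.

\begin{prop}\label{prop:normal}
Let $N\ge1$ and let $\cJ$ be a compact interval. On $\T^{M+1}\times\cJ\times[1,2]^M$ there is a change of variables $\id+O(\delta)$, commuting with the reversal, that transforms~\eqref{eq:chain} into
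\begin{equation}\label{eq:normal}
\dot\varphi_j=e_j\,a_j(\varphi_{>j},I,\lambda)+O(\delta^N)\quad(0\le j\le M),\qquad \dot I=O(\delta^N).
\end{equation}
Each $a_j$ is even in the angles and satisfies $a_j=\lambda_j\omega_j+O(\delta)$.
\end{prop}

\begin{proof}
We use induction on $M$. For $M=0$ the equations are $\dot\varphi_0=\omega_0$ and $\dot I=0$.

Let $M\ge1$ and use the coordinates $(\varphi_0,\dots,\varphi_{M-1},q_M,u_M)$. The condition $I\in\cJ$ defines a compact annulus in the $(q_M,u_M)$-plane, so $q_M$ lies in a compact interval. Apply the inductive change of variables for that interval, leaving $u_M$ fixed. It puts $X_0+\sum_{1\le j<M}\varepsilon_jX_j$ in the form~\eqref{eq:normal}, with $q_M$ in the role of $I$. It turns $X_M$ into $X_M+O(\delta)$.

We omit terms $O(\delta^N)$ from now on, since they keep that size under the remaining changes of variables. The system is
\begin{equation}\label{eq:step}
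\dot\varphi_j=e_ja_j+O(e_M)\quad(j<M),\qquad
(\dot q_M,\dot u_M)=e_M\big(\lambda_MY+O(\delta)\big),
\end{equation}
where $Y$ consists of the $(q_M,u_M)$-components of $X_M$. The field $X_M$ does not move $q_{M-1}$. Hence $Y$ is given by~\eqref{eq:unaveraged} for the oscillator $V_{M-1}$. It depends only on $(\varphi_{M-1},q_M,u_M)$, and by~\eqref{eq:averaged} its mean over $\varphi_{M-1}$ is $(u_M,-V_M'(q_M))$.

We now treat $i=0,\dots,M-1$ in turn. At the start of stage $i$, the equations for $\varphi_i$ and
\[
z=(\varphi_{i+1},\dots,\varphi_{M-1},q_M,u_M,\lambda)
\]
form a closed reversible system of the form~\eqref{eq:step}. Divide this system by $e_i$ and apply Lemma~\ref{lem:avg} with $a=a_i$ and $\mu=e_M/e_i\le\delta$. The field $Z$ has components $(e_j/e_i)a_j$ for $i<j<M$ and no others. It is $O(\delta)$ and does not depend on $\varphi_i$.

After this stage, the equations for $z$ are closed and again have the form~\eqref{eq:step}, with $Y$ replaced by its mean over $\varphi_i$. The velocity of $\varphi_i$ is a function of $z$ of the form $e_i(\lambda_i\omega_i+O(\delta))$. Later stages change only $z$, by $O(\delta)$, so they preserve this property.

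After the last stage we have a closed reversible planar system
\[
(\dot q_M,\dot u_M)=e_M\big(\lambda_M(u_M,-V_M'(q_M))+O(\delta)\big).
\]
In the variables $(\varphi_M,I)$, and after division by $e_M$, it reads
\[
\dot\varphi_M=\lambda_M\omega_M+O(\delta),\qquad\dot I=O(\delta).
\]
Apply Lemma~\ref{lem:avg} once more, with $z=(I,\lambda)$, $R=\id$, $Z=0$ and $\mu=\delta$. In the averaged system, $\dot I$ is independent of $\varphi_M$. By reversibility it is also odd in $\varphi_M$, so it vanishes. This gives~\eqref{eq:normal}. The $a_j$ are even because every truncated system above is reversible.
\end{proof}

\subsection{Invariant Tori and Perpetual Confinement}\label{sec:tori}

Write $y=(I,\lambda)$ and $B=\cJ\times[1,2]^M$. We first make the frequencies independent of the angles. The change of variables that does this is far from the identity, but it does not move $y$.

\begin{lem}\label{lem:straight}
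Let $p\ge LM+1$ and $\sigma=\delta^p$. There is a change of the angles, $\varphi\mapsto\psi$, depending on $y$ and commuting with the reversal, that transforms~\eqref{eq:normal} into
\begin{equation}\label{eq:kamform}
\dot\psi=\Omega(y)+f(\psi,y),\qquad\dot y=g(\psi,y).
\end{equation}
Here $\Omega_j=e_j\big(\lambda_j\nu_j(I)+O(\delta)\big)$. The functions $f,g$ are holomorphic and bounded by $C\delta^{N-L}$ on
\begin{equation}\label{eq:domain}
|\Im\psi|<\sigma,\qquad\dist(y,B)<\sigma.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal D=\sum_le_la_l\partial_{\varphi_l}$. Let $F=O(1)$ be a function of $(\varphi_i,\dots,\varphi_M,y)$ that is even in the angles, and let $\bar F$ be its mean over $\varphi_i$. Let $w$ be the zero-mean primitive in $\varphi_i$ of $(F-\bar F)/(e_ia_i)$. Then $w$ is odd and $w=O(1/e_i)$. Since $e_l\le\delta e_i$ for $l>i$,
\[
F=\mathcal Dw+\bar F+O(\delta).
\]
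Repeat this on the error until it is $O(\delta^N)$. Then treat the accumulated mean in the same way with respect to $\varphi_{i+1}$, and continue up to $\varphi_M$.

Applied to $F=a_j$, this procedure gives odd functions $w_j(\varphi_{>j},y)=O(1/e_M)$ with
\[
a_j=\mathcal Dw_j+a_j^*(y)+O(\delta^N),\qquad a_j^*=\lambda_j\nu_j(I)+O(\delta).
\]
Put $\psi_j=\varphi_j-e_jw_j$ and $\Omega_j=e_ja_j^*$. As a function of $(\varphi,y)$, the velocity of $\psi_j$ is $\Omega_j+O(\delta^N/e_M)$.

The change is triangular, so it is inverted by $\varphi_j=\psi_j+e_jw_j(\varphi_{>j},y)$ for $j=M,\dots,0$, with $w_M=0$. Each $w_j$ is real at real points and has derivatives $O(1/e_M)$. On~\eqref{eq:domain} we therefore get, successively in $j$, the bound $|\Im\varphi_j|\le Ce_M^{-M}\sigma\le C\delta$. These points lie in the neighborhood where the estimates above hold.
\end{proof}

The next statement is a version of the reversible KAM theorem of Moser and Sevryuk~\cite{Moser,Sev}. We need all losses to be polynomial in $\sigma$, so we prove it in Appendix~\ref{app:kam}.

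\begin{thm}\label{thm:kam}
Fix integers $n,b\ge1$. There is $A=A(n,b)$ such that the following holds for every compact box $B$, every $C_0$, and all sufficiently small $\sigma$.

Consider a real-analytic system~\eqref{eq:kamform} with $\psi\in\T^n$, where $f$ is even and $g$ is odd in $\psi$. Suppose that on~\eqref{eq:domain} it is holomorphic and satisfies $|\Omega|,|D\Omega|\le C_0$ and $|f|,|g|\le\sigma^A$. Put $\sigma_\ell=\sigma^{(3/2)^\ell}$. Then there are smooth maps $\Omega^{(\ell)}:B\to\R^n$, with $\|\Omega^{(\ell)}-\Omega\|_{C^b}\le\sigma$, that have the following property. If $y_*\in B$ satisfies
\begin{equation}\label{eq:nonres}
|k\cdot\Omega^{(\ell)}(y_*)|\ge\sigma_\ell^{\,b}
\quad\text{for all $\ell\ge0$ and all $k\in\mathbb Z^n$ with $0<|k|\le\sigma_\ell^{-2}$},
\end{equation}
then the system has an invariant $C^1$ graph $y=\Gamma(\psi)$ with $|\Gamma-y_*|\le\sigma$. On this graph, coordinates of $y$ with zero velocity equal those of $y_*$.
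\end{thm}

We can now prove the main result. For use with hard spheres, we also keep track of the admissible potentials
\[
W_\alpha(x)=\frac{e^{-\alpha x}-1+\alpha x}{\alpha^2}\quad(0<\alpha\le\sqrt2),\qquad W_0(x)=\frac{x^2}2.
\]

\begin{thm}\label{thm:main}
Let $V$ be admissible, let $L\ge M\ge1$, and let $\cJ_0$ be a compact interval. There are $\delta_0,C>0$ with the following property. For every $\delta<\delta_0$ and every $(\delta,L)$-separated $e$, there is a set $\Lambda\subset[1,2]^M$ of measure at most $\delta^L$ such that, if $\lambda\notin\Lambda$, every solution of~\eqref{eq:chain} with $I(0)\in\cJ_0$ stays in $\cU$ and satisfies
\[
|I(t)-I(0)|\le C\delta\qquad\text{for all }t\in\R.
\]
If $M\le2$, then $\Lambda$ is empty. For $V=W_\alpha$, the constants can be chosen independently of $\alpha\in[0,\sqrt2]$.
\end{thm}

\begin{proof}
\textit{Choice of constants.} Let $\cJ=\cJ_0+[-1,1]$ and $n=M+1$. If $M\ge3$, put $r=1$. If $M\le2$, then Lemma~\ref{lem:indep}, analyticity and compactness give $r\ge1$ and $\beta>0$ such that
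\begin{equation}\label{eq:russ}
\max_{0\le m\le r}\Big|\sum_j\xi_j\nu_j^{(m)}(I)\Big|\ge\beta|\xi|
\qquad(I\in\cJ,\ \xi\in\R^n).
\end{equation}
Choose, in this order,
\[
b=r(2n+1)+1,\quad A=A(n,b),\quad p=L(M+2)+2,\quad N\ge Ap+L+1,
\]
and put $\sigma=\delta^p$. By Proposition~\ref{prop:normal} and Lemma~\ref{lem:straight}, the hypotheses of Theorem~\ref{thm:kam} hold for small $\delta$.

\textit{A single resonance.} Fix $\ell$ and $k\ne0$. Let $\kappa=\max_j|k_j|e_j\ge e_M$ and $\xi_j=k_je_j/\kappa$, so that $|\xi|=1$. Put $F=k\cdot\Omega^{(\ell)}/\kappa$. Since $\sigma\le\delta e_M$,
\begin{equation}\label{eq:F}
\Big\|F-\sum_{j=0}^M\xi_j\lambda_j\nu_j(I)\Big\|_{C^b(B)}\le C\delta.
\end{equation}
Since $\kappa\ge\sigma_\ell$, condition~\eqref{eq:nonres} can fail for this pair $(\ell,k)$ only where $|F|<\gamma:=\sigma_\ell^{\,b-1}$.

Suppose that $M\ge3$. Choose constants with $0<\nu_-\le\nu_j\le\nu_+$ on $\cJ$ for all $j$, and let $\theta=\nu_-/(4M\nu_+)$. If $|\xi_j|\le\theta$ for all $j\ge1$, then $|\xi_0|=1$ and $|F|\ge\nu_-/2-C\delta>\gamma$ throughout $B$. Otherwise some $j\ge1$ has $|\partial F/\partial\lambda_j|\ge\theta\nu_-/2$ throughout $B$. In both cases $\{|F|<\gamma\}$ has measure at most $C\gamma$ in $B$.

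Suppose that $M\le2$, and fix any $\lambda$. By~\eqref{eq:russ} and~\eqref{eq:F}, $F(\cdot,\lambda)$ is bounded in $C^{r+1}$, and at each point one of its derivatives of order $0,\dots,r$ has modulus at least $\beta/2$. So $\cJ$ splits into a bounded number of intervals, on each of which one such derivative has modulus at least $\beta/4$. The sublevel estimate of Appendix~\ref{app:background} shows that $\{|F(\cdot,\lambda)|<\gamma\}$ has measure at most $C\gamma^{1/r}$ in $\cJ$.

\textit{All resonances.} In either case the bound is $C\sigma_\ell^{2n+1}$, and there are at most $C\sigma_\ell^{-2n}$ vectors $k$ at step $\ell$. Hence~\eqref{eq:nonres} fails on a set of measure at most $C\sum_\ell\sigma_\ell\le C\sigma$. This is measure in $B$ if $M\ge3$, and measure in $\cJ$, for each $\lambda$, if $M\le2$.

Let $\Lambda$ be the set of $\lambda$ for which the failing values of $I$ have measure greater than $\sqrt\sigma$. If $M\le2$, it is empty. If $M\ge3$, Fubini's theorem bounds its measure by $C\sqrt\sigma\le\delta^L$.

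\textit{Confinement.} Let $\lambda\notin\Lambda$. The change of variables in Proposition~\ref{prop:normal} is $C\delta$-close to the identity in $C^1$. It therefore embeds $\T^n\times\cJ$, and its image contains $\T^n\times\cJ_0$. Write $\tilde I$ for the new coordinate, so that $|\tilde I-I|\le C\delta$.

Each of the two intervals $\tilde I(0)\pm[\sqrt\sigma,3\sqrt\sigma]$ contains a value satisfying~\eqref{eq:nonres}. Theorem~\ref{thm:kam} gives two invariant graphs over $\T^n$, one above the initial point and one below it. The solution can cross neither. Hence $|\tilde I(t)-\tilde I(0)|\le4\sqrt\sigma\le4\delta$ for all $t$, which gives the claim.

\textit{Uniformity.} The function $W_\alpha(x)$ is jointly analytic in $(\alpha,x)$, so the nested coordinates and the $\nu_j$ depend analytically on $\alpha$. Since $[0,\sqrt2]$ is compact, all the analytic estimates, and the constants in~\eqref{eq:russ}, can be chosen uniformly.
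\end{proof}

\section{Time Averages, Hard Spheres and the Failure of Sampling}\label{sec:averages}

We first show that the failure is visible in the physical variables, although a check of the average temperature would hardly detect it. Note that the set $\{I\in\cJ_0\}$ has Gibbs measure as close to $1$ as we like when $\cJ_0$ is large.

\begin{thm}\label{thm:averages}
In the setting of Theorem~\ref{thm:main}, let $\cJ_0$ have nonempty interior, let $\delta$ be small and let $\lambda\notin\Lambda$. Then the chain is not ergodic. Moreover, every solution with $I(0)\in\cJ_0$ has the following properties.
\begin{enumerate}
\item[(a)] It stays in a set of Gibbs measure at most $C\delta$.
\item[(b)] Its energy $u_0^2/2+V(q)$ stays in a compact subinterval of $(\min V,\infty)$ that depends only on $V$, $M$ and $\cJ_0$. Hence one fixed bounded continuous function of the energy has positive Gibbs mean, but has time average zero on all these solutions.
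\item[(c)] $\displaystyle\limsup_{T\to\infty}\Big|\frac1T\int_0^Tu_0^2\,dt-1\Big|\le C\delta$.
\end{enumerate}
\end{thm}

\begin{proof}
All these solutions stay in the compact set $\mathcal K=\{I\in\cJ_0+[-1,1]\}\subset\cU$. The union of the orbits through the interior of $\{I\in\cJ_0\}$ is open, nonempty, invariant and bounded. Its Gibbs measure is thus strictly between $0$ and $1$.

In the coordinates $(\varphi,I)$ the Gibbs density is bounded on $\mathcal K$, so Theorem~\ref{thm:main} gives (a). The action $J_0$ is continuous and positive on $\mathcal K$, which gives the interval in (b). Any nonzero nonnegative bump function supported above that interval serves as the observable.

For (c), integrate the equation for $u_1$:
\[
\frac1T\int_0^T(u_0^2-1)\,dt=\frac{u_1(T)-u_1(0)}{\varepsilon_1T}
+\frac{\varepsilon_2}{\varepsilon_1T}\int_0^Tu_1u_2\,dt.
\]
The last term is absent if $M=1$. The variables are bounded on $\mathcal K$, and $\varepsilon_2/\varepsilon_1\le2\delta$.
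\end{proof}

Next consider a billiard in a bounded region of $\R^d$. A gas of hard spheres in a container is an example, with $d$ equal to three times the number of spheres. We assume, as usual, that the billiard flow is defined for all time from almost every initial condition.

Let $z$ be the position and $P$ the momentum. Between collisions, the thermostatted motion is
\begin{equation}\label{eq:gas}
\dot z=P,\qquad\dot P=-\varepsilon_1u_1P,\qquad
\dot u_1=\varepsilon_1(|P|^2-d)-\varepsilon_2u_2u_1,
\end{equation}
with $u_2,\dots,u_M$ as in~\eqref{eq:chain}. Collisions are elastic and do not affect the $u_j$. The Gibbs measure is uniform in $z$ and standard Gaussian in the other variables.

Here the reduction of~\cite{PS} is exact. The friction rescales all momenta by a common factor, so the gas follows an orbit of the unthermostatted billiard at a variable speed.

\begin{thm}\label{thm:gas}
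Let $M\ge2$ and $L\ge M-1$. There is $\delta_0>0$, independent of $d$ and of the billiard, with the following property. Let $\delta<\delta_0$, let $e\in\R^{M-1}$ be $(\delta,L)$-separated, and suppose that
\[
\frac{\varepsilon_{j+1}}{\varepsilon_1\sqrt{2d}}=\lambda_je_j\qquad(1\le j\le M-1).
\]
Then the thermostatted billiard is not ergodic for all $\lambda\in[1,2]^{M-1}$ outside a set of measure at most $\delta^L$. This set is empty if $M\le3$.

In particular, there is an absolute constant $c>0$ such that the chain of length two is not ergodic whenever $Q_1\le c\,d\,Q_2$.
\end{thm}

\begin{proof}
Let $\alpha=\sqrt{2/d}$ and define $x$ by $|P|^2=d\,e^{-\alpha x}$. Collisions preserve $x$, and~\eqref{eq:gas} gives
\[
\dot x=\varepsilon_1\sqrt{2d}\;u_1,\qquad
\dot u_1=-\varepsilon_1\sqrt{2d}\;W_\alpha'(x)-\varepsilon_2u_2u_1.
\]
In the time variable $\varepsilon_1\sqrt{2d}\,t$, the vector $(x,u_1,\dots,u_M)$ therefore solves~\eqref{eq:chain} with potential $W_\alpha$, length $M-1$ and couplings $\lambda_je_j$.

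Under the Gibbs measure, $|P|^2$ has the $\chi^2_d$ distribution, so $x$ has density proportional to $e^{-W_\alpha(x)}$. Thus the projection to $(x,u_1,\dots,u_M)$ maps Gibbs measure to Gibbs measure. Apply Theorems~\ref{thm:main} and~\ref{thm:averages} with $\cJ_0=[0,1]$. They give an invariant set of measure strictly between $0$ and $1$, with $\delta_0$ independent of $\alpha$. Its preimage is such a set for the billiard.

For $M=2$, take $L=1$, $\lambda_1=1$ and $e_1=\delta=\sqrt{Q_1/(2dQ_2)}$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Chains rest on the expectation that each thermostat destroys the constant of motion left by the one before. When time scales are separated, each thermostat does so, but it also creates a new one. The map $V\mapsto\widehat V$ preserves convexity, so this happens at every level, however long the chain. For hard spheres, the obstruction lies entirely in the kinetic energy and the thermostats, where collisions cannot affect it.

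Three questions remain. First, we do not cover comparable time scales. These include equal masses for the oscillator, and the choice $Q_1=dQ_2$, $Q_2=\dots=Q_M$ recommended in~\cite{MKT}. Our results are consistent with ergodicity there. They show that a proof of ergodicity would have to use the values of the masses.

Second, for $M\ge3$ we exclude a small set of masses. The proof of Theorem~\ref{thm:main} removes this set whenever $\nu_0,\dots,\nu_M$ are linearly independent, but we have established independence only for $M\le2$.

Third, the lower bound $e_M\ge\delta^L$ is needed in the KAM step. We make no claim about masses that are separated by more than polynomial factors.

\appendix

\section{Proof of Lemma \ref{lem:indep}}\label{app:indep}

\begin{proof}
Let $F_0(x)$ and $F_1(x)$ be the functions $\nu_0$ and $\nu_1$ of the chain of length one. Consider the orbit of the oscillator $V_1$ with action $e^{-x}$, and let $E$ be its energy and $T$ its period. Then
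\[
F_0=\frac1T\oint\omega_0\,dt,\qquad F_1=\frac{2\pi}T.
\]

\textit{The case $M=1$.} Let $x\to-\infty$, so that $E\to\infty$. Since $V_1'<1$, the orbit reaches $q_1\ge E-C$. Its speed is at most $C\sqrt E$, so it spends time at least $c\sqrt E$ in $\{q_1\ge0\}$. There $J_0\le1$, and $\omega_0$ lies between two positive constants. Hence
\begin{equation}\label{eq:ratio}
F_1\to0\quad\text{and}\quad F_0/F_1\to\infty\qquad\text{as }x\to-\infty.
\end{equation}
In particular, $F_0$ and $F_1$ are independent.

\textit{Three further properties.} First, as $x\to+\infty$ the orbit shrinks to the equilibrium, with diameter at most $Ce^{-x/2}$. So $F_0$ and $F_1$ have limits at $+\infty$, and differ from them by at most $Ce^{-x/2}$.

Second, both functions are bounded on $\R$. For $F_1$ this follows from the limits just found. For $F_0$, note that $\omega_0=e^{q_1}(1-V_1'(q_1))$. Considering $q_1\le0$ and $q_1\ge0$ separately gives $\omega_0\le C+1-V_1'(q_1)$. The force $V_1'$ has time average zero on a closed orbit, so $F_0\le C+1$.

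Third, $F_1(x)=e^x(1-V_2'(x))\ge e^x$ for all sufficiently negative $x$.

\textit{The case $M=2$.} Suppose that $\xi_0\nu_0+\xi_1\nu_1+\xi_2\nu_2\equiv0$, and put $F=\xi_0F_0+\xi_1F_1$. Let $m=\min V_2$, and let $x_-(E)<x_+(E)$ be the solutions of $V_2(x)=E$. Multiplying the relation by the period of the oscillator $V_2$ gives
\[
\sqrt2\int_{x_-(E)}^{x_+(E)}\frac{F(x)\,dx}{\sqrt{E-V_2(x)}}=-2\pi\xi_2\qquad(E>m).
\]
We apply Abel's inversion: multiply by $(G-E)^{-1/2}$ and integrate over $m<E<G$. Since $\int_v^G((E-v)(G-E))^{-1/2}dE=\pi$, we obtain
\begin{equation}\label{eq:abel}
\int_{x_-(G)}^{x_+(G)}F(x)\,dx=-2\sqrt2\,\xi_2\sqrt{G-m}.
\end{equation}

By Lemma~\ref{lem:renorm}, $|x_+(G)-G|\le C$ and $|x_-(G)|\le C\log G$ for large $G$. By the first two properties, the left side of~\eqref{eq:abel} differs from $F(+\infty)G$ by at most $C\log G$. It follows that $F(+\infty)=0$ and then that $\xi_2=0$. Now~\eqref{eq:abel} gives
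\[
\Big|\int_{x_-(G)}^\infty F\Big|=\Big|\int_{x_+(G)}^\infty F\Big|\le Ce^{-G/2}.
\]
For $x=x_-(G)$, Lemma~\ref{lem:renorm} gives $G\ge ce^{|x|/2}$. Therefore
\[
\Big|\int_x^{x+1}F\Big|\le C\exp\big(-ce^{|x|/2}\big)\qquad\text{as }x\to-\infty.
\]
If $(\xi_0,\xi_1)\ne0$, then by~\eqref{eq:ratio} and the third property, $F$ has constant sign near $-\infty$ and satisfies $|F|\ge cF_1\ge ce^x$ there. This contradicts the last bound. Hence $\xi=0$.
\end{proof}

\section{Proof of Lemma \ref{lem:avg}}\label{app:avg}

\begin{proof}
Write the vector field as $Y+P$, where $Y$ is its mean over $\varphi$ and $P=(P_\varphi,P_z)$ has mean zero. Put $Y_0=(a,0)$. Suppose that $Y=Y_0+O(\delta)$ and $P=O(\mu\delta^k)$, as is true initially with $k=0$.

Let $\partial^{-1}$ denote the zero-mean primitive in $\varphi$, and set
\[
v=a^{-1}\partial^{-1}P_z,\qquad w=a^{-1}\partial^{-1}(P_\varphi+Da\cdot v),\qquad U=(w,v).
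\]
Then $U=O(\mu\delta^k)$ and $DU\,Y_0-DY_0\,U=P$. The substitution $\id+U$ transforms the field into
\[
(1+DU)^{-1}(Y+P)\circ(\id+U)=Y+P+DY\,U-DU\,Y+O(\mu^2\delta^{2k}).
\]
Since $Y-Y_0=O(\delta)$ and $\mu\le\delta$, the right side is $Y+O(\mu\delta^{k+1})$. Add the mean of the error to $Y$ and repeat. After $N$ steps the oscillating part is $O(\delta^N)$, the mean has changed by $O(\mu\delta)$, and the total substitution is $\id+O(\mu)$.

If the field is reversible, so are $Y$ and $P$. Together with $a\circ R=a$, this gives $v\circ S=Rv$ and $w\circ S=-w$. Thus $\id+U$ commutes with $S$, and reversibility persists. If a coordinate of $z$ has zero velocity, the corresponding component of $v$ vanishes at every step.
\end{proof}

\section{Proof of Theorem \ref{thm:kam}}\label{app:kam}

We use Arnold's iteration with truncated Fourier series; see~\cite{AKN}. The use of invariant tori to make an adiabatic invariant perpetual is also due to Arnold.

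\begin{proof}
Put $\tau=b+3$ and $A=2(4n+4b+\tau+1)+b\tau$. Constants below are independent of $\ell$ and $\sigma$. We construct compact sets $B=K_0\supset K_1\supset\cdots$ and domains
\[
D_\ell=\{|\Im\psi|<\sigma_\ell,\ \dist(y,K_\ell)<\sigma_\ell^\tau\}.
\]
On $D_\ell$ we construct a holomorphic reversible field $Y_\ell+P_\ell$, real at real points, with
\[
Y_\ell=(\Omega_\ell(y),0),\qquad|\Omega_\ell|,|D\Omega_\ell|\le C_0+\sum_{i<\ell}\sigma_i^2,\qquad|P_\ell|\le\sigma_\ell^A.
\]
The given system is the case $\ell=0$.

\textit{One step.} Write $s=\sigma_\ell$, $\rho=s^A$, $Y=Y_\ell$ and $P=P_\ell=(f,g)$. Define
\[
K_{\ell+1}=\{y\in K_\ell:\ |k\cdot\Omega_\ell(y)|\ge s^b\ \text{ for }0<|k|\le s^{-2}\}.
\]
Within complex distance $s^\tau$ of $K_{\ell+1}$, these divisors have modulus at least $s^b-Cs^{\tau-2}\ge s^b/2$.

Since $g$ is odd, the mean of $P$ over $\psi$ is $\bar P=(\bar f,0)$. Let $\Pi$ be the projection onto the Fourier modes $0<|k|\le s^{-2}$. Solve, mode by mode,
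\[
\Omega_\ell\cdot\partial_\psi v=\Pi g,\qquad
\Omega_\ell\cdot\partial_\psi w=\Pi f+D\Omega_\ell\,v,
\]
and put $U=(w,v)$. Then $DU\,Y-DY\,U=\Pi P$. Also $v$ is even and $w$ is odd, so $\Phi_\ell=\id+U$ commutes with the reversal.

Each Fourier term of $P$ is bounded by $\rho$ on the strip $|\Im\psi|<s$, and $\Pi$ retains at most $Cs^{-2n}$ of them. Hence
\[
|U|\le C\rho\,s^{-2n-2b}.
\]
Now restrict to $|\Im\psi|<s/2$ and $\dist(y,K_{\ell+1})<s^\tau/2$. There each derivative costs a factor of at most $Cs^{-\tau}$, so $|U|,|DU|\le s^{2\tau}$. In particular, $\Phi_\ell$ maps $D_{\ell+1}$ into this smaller domain, which lies in $D_\ell$. On the smaller domain we also have
\[
|P-\bar P-\Pi P|\le\rho\sum_{|k|>s^{-2}}e^{-|k|s/2}\le\rho^2.
\]

Put $\Omega_{\ell+1}=\Omega_\ell+\bar f$. The field transformed by $\Phi_\ell$ is $Y_{\ell+1}+P_{\ell+1}$, where
\[
(1+DU)P_{\ell+1}=(Y\circ\Phi_\ell-Y-DY\,U)+(P\circ\Phi_\ell-P)+(P-\bar P-\Pi P)-DU\,\bar P.
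\]
On $D_{\ell+1}$ this gives
\[
|P_{\ell+1}|\le C\rho^2s^{-4n-4b-\tau}\le\rho^{3/2}=\sigma_{\ell+1}^A.
\]
Moreover, $|\bar f|,|D\bar f|\le C\rho s^{-\tau}\le s^2$ there. This completes the step.

\textit{The maps $\Omega^{(\ell)}$.} Mollifying an indicator function gives a cutoff $\chi_\ell$ that equals $1$ on $K_\ell$, is supported within distance $s^\tau/2$ of $K_\ell$, and has derivatives of order $i\le b$ bounded by $Cs^{-i\tau}$. Put $\Omega^{(0)}=\Omega$ and $\Omega^{(\ell+1)}=\Omega^{(\ell)}+\chi_\ell\bar f$. If some $K_\ell$ is empty, we stop and keep $\Omega^{(\ell)}$ unchanged from then on.

We have $\|\chi_\ell\bar f\|_{C^b}\le Cs^{A-b\tau}\le s^2$, so $\|\Omega^{(\ell)}-\Omega\|_{C^b}\le\sigma$. Also $\Omega^{(\ell)}=\Omega_\ell$ on $K_\ell$. Hence a point $y_*$ satisfying~\eqref{eq:nonres} belongs to every $K_\ell$.

\textit{The limit.} Let $\Psi_\ell=\Phi_0\circ\dots\circ\Phi_{\ell-1}$. Then $|D\Psi_\ell|\le2$ on $D_\ell$, and $|\Psi_{\ell+1}-\Psi_\ell|\le2\sigma_\ell^{2\tau}$ on $D_{\ell+1}$. By Cauchy's estimate in $\psi$, the maps $\Psi_\ell(\cdot,y_*)$ converge in $C^1(\T^n)$. Their limit $\Psi$ is $\sigma$-close in $C^1$ to $\psi\mapsto(\psi,y_*)$, so its image is a graph of the required kind.

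Let $X$ be the original field. Then $X\circ\Psi_\ell=D\Psi_\ell\,(Y_\ell+P_\ell)$. In the limit,
\[
X\circ\Psi=\partial_\psi\Psi\cdot\lim_\ell\Omega_\ell(y_*).
\]
Thus $X$ is tangent to the graph, and the graph is invariant. A coordinate of $y$ with zero velocity has zero component in every $v$, so it is never changed.
\end{proof}

\section{Background on Oscillators, Convexity, and Sublevel Sets}\label{app:background}

\paragraph{Action--angle variables~\cite{AKN}.} Let $V$ be admissible. Every orbit of $H=u^2/2+V(q)$ other than the equilibrium is a closed curve. Its action $J$ is the enclosed area divided by $2\pi$. The energy $h(J)$ is analytic on $[0,\infty)$, and $\omega=h'>0$ is $2\pi$ divided by the period. The angle $\varphi$ is $\omega$ times the time elapsed since the right turning point. The pair $(\varphi,J)$ is an analytic diffeomorphism from the punctured plane onto $\T\times(0,\infty)$. It depends analytically on any analytic parameter in $V$.

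\begin{thm}[Brunn--Minkowski; see~\cite{Gardner}]
For nonempty compact convex sets $K,K'\subset\R^2$ and $0\le\theta\le1$,
\[
\operatorname{area}\big((1-\theta)K+\theta K'\big)^{1/2}\ge(1-\theta)\operatorname{area}(K)^{1/2}+\theta\operatorname{area}(K')^{1/2}.
\]
\end{thm}

\begin{thm}[Sublevel estimate; see~\cite{Russ}]
Let $m\ge1$, and let $F$ be a real $C^m$ function on an interval with $|F^{(m)}|\ge\beta>0$. Then $\{|F|\le\gamma\}$ has measure at most $C_m(\gamma/\beta)^{1/m}$, where $C_m$ depends only on $m$.
\end{thm}

\end{document}
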